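\documentclass{amsart}
\title{Split Thue equations with arbitrary parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\begin{abstract}
We study the Thue equations $(x-a_1y)\cdots(x-a_ny)\pm y^n=\pm1$, where the $a_j$ are arbitrary distinct integers. For $n\ge5$ we prove that, up to translation, only $O(H^{\varepsilon})$ of the equations with $|a_j|\le H$ have a non-trivial solution. We also prove that only finitely many have one bounded by a fixed power of the parameters. Under the $abc$ inequality in bounded degree there are therefore only finitely many exceptions, which is a uniform version of Thomas's conjecture. The same results hold for $n=4$ outside exactly two infinite families.
\end{abstract}

\maketitle

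\section{Introduction}\label{Intro}

Let $a_1,\dots,a_n$ be distinct integers and let $\sigma=\pm1$. The subject of this paper is the \emph{split} Thue equation
\begin{equation}\label{split}
\left|F(x,y)\right|=1,\qquad F(x,y)=(x-a_1y)\cdots(x-a_ny)-\sigma y^n .
\end{equation}
We identify $(x,y)$ with $(-x,-y)$. The $n+1$ solutions $(1,0),(a_1,1),\dots,(a_n,1)$ are called \emph{trivial}. Two equations are \emph{equivalent} if they differ by a substitution $x\mapsto\pm x+by$ with $b\in\mathbb Z$. Put
$$A=\max_j a_j-\min_j a_j .$$
For given $n$, only finitely many classes have bounded $A$. Our main result is the following.

\begin{thm}\label{main}
Let $n\ge4$ and $\kappa>0$. There is a constant $A_0=A_0(n,\kappa)$ with the following property. If $A>A_0$ and (\ref{split}) has a non-trivial solution with $|y|\le A^{\kappa}$, then $n=4$ and, up to equivalence, the form and the solution appear in this table for some $t\in\mathbb Z$.

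\medskip
\begin{center}
\begin{tabular}{l@{\qquad}l}
\hline
$F(x,y)$ & $(x,y)$\\
\hline
$x(x-y)(x+y)(x-ty)+y^4$ & $(1,\,-t)$\\
$x(x-y)(x-ty)(x+(t+1)y)+y^4$ & $(1,\,-t^2-t-1)$\\
\hline
\end{tabular}
\end{center}
\end{thm}

\medskip
The next theorem puts no restriction on the size of the solution. For comparison, the total number of classes with $A\le H$ has order $H^{n-1}$.

\begin{thm}\label{count}
Let $n\ge4$ and $\varepsilon>0$. The number of classes of equations (\ref{split}) with $A\le H$ that have a non-trivial solution, other than those in the table, is $O_{n,\varepsilon}(H^{\varepsilon})$.
\end{thm}

Both theorems are unconditional. To pass to finiteness we need a weak form of the $abc$ inequality. For a number field $E$ and $w\in E\setminus\{0,1\}$, let $\mathcal N_E(w)$ be the product of the norms of the prime ideals at which $w$ or $1-w$ is not a unit. Let $h$ be the absolute logarithmic height.

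\medskip
\noindent\textbf{Hypothesis (abc).} \emph{For each $b$ there is a constant $C_b$ such that}
$$h(w)\le C_b\left(1+\log\mathcal N_E(w)+\log|\operatorname{disc}E|\right)$$
\emph{whenever $[E:\mathbb Q]\le b$ and $w\in E\setminus\{0,1\}$.}
\medskip

According to \cite[\S1.2]{Chu}, a stronger inequality follows from a statement for which a machine-checked proof has been reported. We have not examined that proof, and we keep (abc) as a hypothesis.

\begin{thm}\label{finite}
Assume {\rm(abc)} and let $n\ge5$. All but finitely many classes of equations (\ref{split}) have exactly $n+1$ solutions. For $n=4$ the same holds outside the two families in the table, and all but finitely many members of those families have exactly six solutions.
\end{thm}

Split equations show that the bound $O(n)$ of Bombieri and Schmidt \cite{BS} for the number of solutions has the right order. Akhtari \cite{Akh} proved that a totally real quartic equation of large discriminant has at most $26$ solutions. Her example with eight solutions is the case $t=4$ of our first family, which was solved in \cite{MPR}. Using recent inequalities of $abc$ type, D.~V. and G.~V. Chudnovsky \cite{CC} have lowered $26$ to $6$. They have also shown that cubic forms of large discriminant with five solutions lie in three families, all of them split. For $n\ge23$ and large discriminant, \cite{Chu} gives the conditional bound $2n+2$ in the totally real case.

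Thomas \cite{Tho} conjectured that (\ref{split}) has only trivial solutions for large $t$ when $a_1=0$ and $a_2,\dots,a_n$ are monic polynomials in $t$ of distinct positive degrees. He proved this for $n=3$, and Heuberger \cite{Heu} for general $n$, under further conditions on the polynomials. Ziegler \cite{Zie} studied the problem over function fields and found cubic counterexamples. Amoroso, Masser and Zannier \cite{AMZ} obtained polynomial bounds for the solutions in one-parameter families. The case where all but one of the $a_j$ are fixed was treated in \cite{HLPT} under the Lang--Waldschmidt conjecture, and families with several suitably restricted parameters in \cite{HT}. In our theorems all the parameters vary freely.

The units we use are those of Ankeny, Brauer and Chowla \cite{ABC}. The use of integrality of exponents to force growth of a solution goes back to Thomas. The passage from a polynomial height bound to fixed multiplicative relations, and then to curves, is used for cubics in \cite{CC}. The deduction of such a bound from $abc$ follows \cite{Chu}. The decisive new step is a divisibility relation on these curves (Section \ref{bound}), which bounds the growth of $y$ independently of $n$.

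Our proof does not give a computable $A_0$, because it uses Siegel's theorem. Without (abc) we cannot exclude infinitely many equations having a solution larger than every fixed power of $A$.

\section{Preliminaries}\label{Pre}

Throughout, $n\ge4$ and $A$ is large in terms of $n$. Implied constants may depend on $n$. Put
$$g(z)=\prod_{j=1}^n(z-a_j),\qquad f(z)=g(z)-\sigma .$$
Call two indices $j,k$ \emph{distant} if $|a_j-a_k|\ge A/2$. Every index is distant from that of the largest or the smallest parameter. Hence $|g'(a_k)|\ge A/2$, and any two indices are joined by a chain of at most three distant pairs.

\begin{lemma}\label{roots}
The polynomial $f$ is irreducible over $\mathbb Q$. Its roots are real and satisfy
$$\alpha_k=a_k+\frac{\sigma}{g'(a_k)}\left(1+O(1/A)\right)\qquad(1\le k\le n).$$
\end{lemma}
\begin{proof}
For $|z-a_k|\le2/|g'(a_k)|$ we have $g(z)=g'(a_k)(z-a_k)(1+O(1/A))$. This locates the roots. Suppose that $f_1\in\mathbb Z[z]$ is a proper monic factor of $f$. There are distant indices $j,k$ with $f_1(\alpha_j)=0$ and $f_1(\alpha_k)\ne0$. Then $|f_1(a_k)|\gg A$, although $f_1(a_k)$ divides $f(a_k)=-\sigma$.
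\end{proof}

Let $\alpha$ denote a root of $f$. For $\theta\in\mathbb Q(\alpha)$ we write $\theta_k$ for its image under $\alpha\mapsto\alpha_k$. The numbers $\eta_j=\alpha-a_j$ are units of $\mathbb Z[\alpha]$, since their product is $\sigma$. For $\lambda\in\mathbb R^n$ put $\|\lambda\|=\max\lambda_j-\min\lambda_j$ and
$$(\mathcal L\lambda)_k=\sum_{j}\lambda_j\log|\alpha_k-a_j|=\sum_{j\ne k}(\lambda_j-\lambda_k)\log|\alpha_k-a_j| .$$

\begin{lemma}\label{lap}
We have $\max_k|(\mathcal L\lambda)_k|\asymp\|\lambda\|\log A$. Consequently $\mathcal L$ maps $\mathbb R^n/\mathbb R(1,\dots,1)$ isomorphically onto the hyperplane of vectors with sum zero.
\end{lemma}
\begin{proof}
The upper bound is clear. For the lower bound we may assume $\min\lambda_j=0$. Then
$$-\sum_k\lambda_k(\mathcal L\lambda)_k=\sum_{j<k}(\lambda_j-\lambda_k)^2\log|a_j-a_k|+O(\|\lambda\|^2/A).$$
The terms of the last sum are non-negative. A chain of distant pairs from a minimum of $\lambda$ to a maximum contributes $\gg\|\lambda\|^2\log A$. The image lies in the stated hyperplane because the $\eta_j$ are units.
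\end{proof}

Let $(x,y)$ be a non-trivial solution with $y>0$, and put $\beta=x/y$. We renumber the parameters so that $\alpha_1$ is a root nearest to $\beta$, and translate so that $a_1=0$. Such a solution will be called \emph{normalized}. Put $P=g'(0)=\pm a_2\cdots a_n$ and $u=x-\alpha y$. Then $u$ is a unit of $\mathbb Z[\alpha]$.

\begin{lemma}\label{sol}
A normalized solution satisfies $\beta\notin\mathbb Z$ and
$$|\beta-\alpha_1|\ll\frac1{|P|y^n},\qquad y\gg|P|\gg A,\qquad \beta=\frac{\sigma}{P}\left(1+O(1/A)\right).$$
\end{lemma}
\begin{proof}
If $y=1$ then $|g(x)|=2$, whereas $|g(x)|\ge A/2$. So $y\ge2$, and $\beta\notin\mathbb Z$ because $\gcd(x,y)=1$. For $k\ge2$ we have $|\beta-\alpha_k|\ge|\alpha_1-\alpha_k|/2\gg|a_k|$. Together with $|f(\beta)|=y^{-n}$ this gives the first estimate. Hence $1/y\le|\beta|\ll1/|P|$, and the rest follows from Lemma \ref{roots}.
\end{proof}

We shall quote three results.

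\begin{prop}[Matveev \cite{Mat}]\label{mat}
Let $\gamma_1,\dots,\gamma_r$ be non-zero elements of a real number field of degree at most $b$, and let $c_1,\dots,c_r\in\mathbb Z$. If $\prod\gamma_i^{c_i}\ne1$, then
$$-\log\Bigl|1-\prod_i\gamma_i^{c_i}\Bigr|\le C(r,b)\,\log\bigl(2+\max_i|c_i|\bigr)\prod_i\max(1,h(\gamma_i)).$$
\end{prop}

\begin{prop}[Siegel; see \cite{ABP}]\label{sie}
A geometrically irreducible affine curve over $\mathbb Q$ with infinitely many integer points has genus zero. Its normalization has either one point at infinity, or two that are conjugate over $\mathbb Q$.
\end{prop}

\begin{prop}[Castryck, Cluckers, Dittmann and Nguyen \cite{CCDN}]\label{bp}
An integral curve of degree $d$ in $\mathbb A^r_{\mathbb Q}$ has $O_r(d^3H^{1/d}(d+\log H))$ integer points with coordinates at most $H$ in absolute value.
\end{prop}

\section{Summary of the Proof}\label{sp}

The first step determines the unit group, with no assumption on the relative positions of the parameters.

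\begin{prop}\label{P1}
Every unit of $\mathbb Z[\alpha]$ has the form $\pm\prod_j\eta_j^{c_j}$ with $c_j\in\mathbb Z$.
\end{prop}

A normalized solution therefore has an \emph{exponent vector} $c\in\mathbb Z^n$, defined by
\begin{equation}\label{expo}
u=\pm\prod_j\eta_j^{c_j},\qquad\min_jc_j=0 .
\end{equation}
Now fix $c$ and $\sigma$, keep $a_1=0$, and regard $a_2,\dots,a_n$ as variables. Divide $\prod_j(z-a_j)^{c_j}$ by $f$, and write the remainder as
$$X-Yz+Z_2z^2+\dots+Z_{n-1}z^{n-1}.$$
Its coefficients lie in $\mathbb Z[a_2,\dots,a_n]$ and have degree at most $\sum c_j$. Let $V_c\subset\mathbb A^{n-1}$ be defined by $Z_2=\dots=Z_{n-1}=0$. Taking norms shows that $F(X,Y)=\pm1$ on $V_c$. A normalized solution with exponent vector $c$ gives an integer point of $V_c$ at which $(X,Y)=\pm(x,y)$.

\begin{prop}\label{P2}
Every irreducible component of $V_c$ through such a point has dimension at most one.
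\end{prop}

If $y\le A^\kappa$, then $c$ is bounded. An infinite sequence of such solutions therefore has a subsequence on a single curve. In Section \ref{geo} we describe how the parameters grow along it, and find that $y\asymp A^M$ for an integer $M$. In Section \ref{bound} we prove $M\le4$. This leaves seven configurations, which are settled in Section \ref{cases}.

\section{The Unit Group; the Proof of Proposition \ref{P1}}

By Lemma \ref{lap}, each unit $\theta$ determines $\lambda\in\mathbb R^n/\mathbb R(1,\dots,1)$ with $\log|\theta_k|=(\mathcal L\lambda)_k$ for all $k$. These vectors form a group $\Gamma$ containing the image of $\mathbb Z^n$. Since $\mathbb Q(\alpha)$ is real, it is enough to show that the two groups coincide.

We first bound the index. Let $\theta\ne\pm1$ be a unit, and write $\theta=p(\alpha)$ with $p\in\mathbb Z[z]$ of degree $r$, where $1\le r<n$. Choose a set $J$ of $r+1$ indices containing those of the largest and the smallest parameter. The leading coefficient of $p$ equals
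$$\sum_{k\in J}\frac{\theta_k}{\prod_{j\in J,\,j\ne k}(\alpha_k-\alpha_j)},$$
and every denominator has absolute value $\gg A$. So $\max|\theta_k|\gg A$, and $\|\lambda\|\gg1$ by Lemma \ref{lap}. It follows that the index $I$ of the image of $\mathbb Z^n$ in $\Gamma$ is $O(1)$. All differences $\lambda_j-\lambda_k$ lie in $I^{-1}\mathbb Z$.

Suppose that $I>1$. Multiplying by powers of the $\eta_j$, we find a unit $\theta$ for which the $\lambda_j$ lie in $[0,1)$ and are not all equal. For this section only, renumber so that $\lambda_1\le\dots\le\lambda_n$, breaking ties as follows. For each block $C$ of indices with equal $\lambda_j$, fix an index $o\notin C$. Place last in $C$ an index $j_C$ that maximizes $|a_j-a_o|$ over $C$. The parameters $a_j$ with $j\notin C$ or $j=j_C$ then form a set of diameter at least $A/2$.

Let $0\le i<n$ and $\theta'=\theta\eta_1\cdots\eta_i$. Its vector $\nu$ has $\nu_j=\lambda_j+1$ for $j\le i$ and $\nu_j=\lambda_j$ for $j>i$. We have
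$$\left|\frac{\theta'_k}{f'(\alpha_k)}\right|\ll\prod_{j\ne k}|a_k-a_j|^{-(1+\nu_k-\nu_j)}.$$
The number $1+\nu_k-\nu_j$ is zero if $j\le i<k$ and $\lambda_j=\lambda_k$, and is at least $1/I$ otherwise. If $C$ is the block of $k$, it is thus at least $1/I$ for $j\notin C$ and for $j=j_C$. One of these indices has $|a_k-a_j|\ge A/4$. So the product is $O(A^{-1/I})$.

By Euler's formula the trace of $\theta'/f'(\alpha)$ is an integer, so it is zero. But the $n$ elements $\theta'$ form a basis of $\mathbb Q(\alpha)$, and the trace form is non-degenerate. This contradiction proves Proposition \ref{P1}.

\section{The Size of a Solution; the Proof of Theorem \ref{finite}}

Take a normalized solution with exponent vector $c$. Put $m_1=c_1-1$ and $m_j=c_j$ for $j\ge2$. Dividing (\ref{expo}) by $\eta_1=\alpha$ gives
\begin{equation}\label{basic}
\prod_{j\ne k}|\alpha_k-a_j|^{m_j-m_k}=y\left(1-\frac{\beta}{\alpha_k}\right)\qquad(2\le k\le n).
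\end{equation}
So $(\mathcal Lm)_k=\log y+O(1/A)$ for $k\ge2$, and Lemma \ref{lap} yields
\begin{equation}\label{size}
\|m\|\asymp\frac{\log y}{\log A}.
\end{equation}
Siegel's identity can be written as
\begin{equation}\label{siegel}
w=\frac{(\alpha_2-\alpha_3)u_1}{(\alpha_1-\alpha_3)u_2},\qquad
1-w=\frac{(\alpha_1-\alpha_2)u_3}{(\alpha_1-\alpha_3)u_2}.
\end{equation}
By Lemma \ref{sol} we have $0<|w|\ll y^{-n}$.

\begin{lemma}\label{baker}
We have $\|c\|\ll(\log A)^{n+1}$.
\end{lemma}
\begin{proof}
By (\ref{expo}), $1-w$ is a product of $n+1$ numbers of height $O(\log A)$, raised to the powers $1,c_1,\dots,c_n$. Proposition \ref{mat} gives $\log y\ll(\log A)^{n+1}\log(2+\|c\|)$. Now use (\ref{size}).
\end{proof}

Assume (abc), and let $E=\mathbb Q(\alpha_1,\alpha_2,\alpha_3)$. The primes counted by $\mathcal N_E(w)$ divide $(\alpha_1-\alpha_2)(\alpha_1-\alpha_3)(\alpha_2-\alpha_3)$, so $\log\mathcal N_E(w)\ll\log A$. Also $\log|\operatorname{disc}E|\ll\log|\operatorname{disc}f|\ll\log A$. Hence
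$$\log y\ll h(w)+1\ll\log A .$$
Every non-trivial solution thus has $|y|\le A^\kappa$, with $\kappa$ depending only on $n$. So Theorem \ref{finite} follows from Theorem \ref{main}. Hypothesis (abc) is not used again.

\section{The Curves $V_c$; the Proof of Proposition \ref{P2}}

Let $\mathbb K$ be a field of characteristic zero with a derivation $\partial$, also denoted by a dot. Extend it to algebraic extensions, and to $\mathbb K(z)$ by $\dot z=0$. Let $a_1,\dots,a_n\in\mathbb K$ be distinct, and suppose that $f$ has distinct roots $\alpha_k$. For $c\in\mathbb Z^n$ and $X,Y\in\mathbb K$, not both zero, put
$$U(z)=\frac{\prod_j(z-a_j)^{c_j}}{X-Yz},\qquad
\omega_k=\sum_{j\ne k}(c_j-c_k)\frac{\dot a_k-\dot a_j}{a_k-a_j},\qquad
J=\frac{g'\dot U-\dot gU'}{gU}.$$

\begin{lemma}\label{jac}
Suppose that each $U(\alpha_k)$ is finite, non-zero and annihilated by $\partial$. Then $(X-Yz)\,g\,J=n\dot Yf$, and
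\begin{equation}\label{key}
(X-a_kY)\,\omega_k-\partial(X-a_kY)=-\frac{n\sigma\dot Y}{g'(a_k)}\qquad(1\le k\le n).
\end{equation}
\end{lemma}
\begin{proof}
Expanding the logarithmic derivatives gives
$$J=\sum_{k}\sum_{j\ne k}\frac{c_j(\dot a_k-\dot a_j)}{(z-a_k)(z-a_j)}-\sum_k\frac{\dot X-\dot Yz-Y\dot a_k}{(z-a_k)(X-Yz)}.$$
So $(X-Yz)gJ$ is a polynomial of degree at most $n$, in which $z^n$ has coefficient $n\dot Y$. At $z=\alpha_k$ both $\dot g+\dot\alpha_kg'$ and $\dot U+\dot\alpha_kU'$ vanish, and hence so does $J$. This proves the first identity. Putting $z=a_k$ in it gives (\ref{key}).
\end{proof}

The lemma applies to the function field of any irreducible curve in $V_c$ through a point that comes from a normalized solution. Indeed, $U(\alpha_k)=1$ on such a curve.

Suppose that Proposition \ref{P2} is false. Then $Y$ is a non-zero constant on some such curve $W$. Take $\mathbb K=\mathbb C(W)$ and a non-zero derivation over $\mathbb C$. By Lemma \ref{jac} we have $J=0$, so $g$ and $U$ are algebraically dependent over $\mathbb C$. The field $\mathbb C(g,U)$ has genus zero, because its constant field extension $\mathbb K(g,U)$ lies in $\mathbb K(z)$. Thus $g=G(q)$ and $U=G_1(q)$, where $q\in\mathbb K(z)$ and $G,G_1$ are rational functions over $\mathbb C$.

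The point $\beta=X/Y$ differs from all the $a_j$ by Lemma \ref{sol}. It is a simple pole of $U$, and it is the only pole at which $g\ne0,\infty$. Therefore $q(\beta)$ is a pole of $G_1$, and so lies in $\mathbb P^1(\mathbb C)$. Moreover, $q$ takes this value only at $\beta$, with multiplicity one. Hence $q$ has degree one.

The map $q$ also sends $\infty$ and the $a_j$ to constants, namely to poles and zeros of $G$. Since $a_1=0$, the ratios $a_j/\beta$ are constant. As $g(\beta)=G(q(\beta))$ is a non-zero constant, $\beta$ is constant too. So all the $a_j$ are constant on the curve $W$, which is absurd.

\section{Geometry of the Parameters}\label{geo}

Suppose that Theorem \ref{main} is false. Then there is a sequence of equations with $A\to\infty$, having normalized solutions with $y\le A^\kappa$ that are not in the table. By (\ref{size}) we may assume that $c$ and $\sigma$ are fixed. We may also assume that the limits
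$$d_{jk}=\lim\frac{\log|a_j-a_k|}{\log A},\qquad M=\lim\frac{\log y}{\log A}$$
exist. Here $0\le d_{jk}\le1$ and $M\ge1$. Until the end of Section \ref{cases}, asymptotic notation refers to this sequence. By (\ref{basic}),
\begin{equation}\label{limit}
\sum_{j\ne k}(m_j-m_k)d_{jk}=M\qquad(2\le k\le n).
\end{equation}

Let $0\le D_1<\dots<D_R=1$ be the distinct values of $d_{1k}$ for $k\ge2$. The set of $k\ge2$ with $d_{1k}=D_s$ is called \emph{level} $s$, and $n_s$ is its size. The index $1$ is regarded as lying below all levels. If $k$ is in level $s$, then $d_{jk}=D_s$ for $j$ below that level, and $d_{jk}=D_r$ for $j$ in a level $r>s$.

\begin{lemma}\label{levels}
The exponent $m_k$ has a single value $\mu_s$ on level $s$. The numbers
$$\delta_s=\mu_{s+1}-\mu_s,\qquad M_s=\sum_{j\ \mathrm{below}\ s}(m_j-\mu_s)$$
are positive integers, and
\begin{equation}\label{lev}
M_sD_s+\sum_{r>s}n_r(\mu_r-\mu_s)D_r=M\qquad(1\le s\le R).
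\end{equation}
In particular, $M=M_R$ is an integer.
\end{lemma}
\begin{proof}
Let $m_k$ and $m_l$ be the largest and the smallest exponent on a level. Subtract equation (\ref{limit}) for $l$ from that for $k$. The indices inside the level contribute at most zero. Those outside contribute $(m_l-m_k)\sum_jd_{jk}$, and this sum is positive. So $m_k=m_l$, and (\ref{limit}) becomes (\ref{lev}).

Put $N_s=1+n_1+\dots+n_s$. The definition of $M_s$ and the difference of consecutive equations (\ref{lev}) give
\begin{equation}\label{rec}
M_s=M_{s+1}+N_s\delta_s,\qquad
(D_{s+1}-D_s)M_{s+1}=\delta_s\Bigl(N_sD_s+\sum_{r>s}n_rD_r\Bigr).
\end{equation}
Positivity follows by downward induction from $M_R=M>0$.
\end{proof}

Put $T=y^{1/M}$ and $\rho_s(z)=\prod_j|z-a_j|^{m_j-\mu_s}$, the product being over the indices outside level $s$. For $k$ in level $s$, equation (\ref{basic}) reads
\begin{equation}\label{rho}
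\rho_s(\alpha_k)=y\left(1-\beta/\alpha_k\right).
\end{equation}

\begin{lemma}\label{shape}
If $k$ is in level $s$, then $|a_k|\sim T^{D_s}$. Each level consists of one parameter, or of two parameters of opposite signs.
\end{lemma}
\begin{proof}
By (\ref{rho}) we have $|a_k|^{M_s}\prod_{j\ \mathrm{above}\ s}|a_j|^{m_j-\mu_s}\sim y$. The first claim follows from (\ref{lev}) by downward induction on $s$.

Suppose that $a_k$ and $a_l$ are distinct, lie in level $s$, and have the same sign. Between $\alpha_k$ and $\alpha_l$ the derivative of $\log\rho_s$ is $(M_s+o(1))/a_k$. So $|\log\rho_s(\alpha_k)-\log\rho_s(\alpha_l)|\gg1/|a_k|$. By (\ref{rho}) this difference is $O(|\beta/a_k|)=o(1/|a_k|)$, a contradiction.
\end{proof}

Since $n\ge4$, it follows that $R\ge2$. With $\delta=\delta_{R-1}$, formula (\ref{rec}) gives
\begin{equation}\label{second}
D_{R-1}=\frac{M-n_R\delta}{M+(n-n_R)\delta}.
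\end{equation}

If $n_s=2$, we write the two parameters of level $s$ as $\xi_s\pm b_s$. Here $2\xi_s\in\mathbb Z$, $b_s\sim T^{D_s}$ and $\xi_s=o(b_s)$.

\begin{lemma}\label{pair}
Suppose that $n_s=2$, and put
$$\Phi_s=\sum_{j\ \mathrm{below}\ s}(m_j-\mu_s)\artanh\frac{\xi_s-a_j}{b_s}-\sum_{j\ \mathrm{above}\ s}(m_j-\mu_s)\artanh\frac{b_s}{a_j-\xi_s}.$$
Then $\Phi_s=O(1/|Pb_s|)$. If $s\ge2$, then $\Phi_s\sim-\sigma/(Pb_s)$.
\end{lemma}
\begin{proof}
We have $2\Phi_s=\log\rho_s(\xi_s+b_s)-\log\rho_s(\xi_s-b_s)$. Replacing $a_k$ by $\alpha_k$ changes $\log\rho_s$ by $O(1/|b_sg'(a_k)|)$. By Lemma \ref{shape}, $|g'(a_k)|\gg|P|$, and $P=o(g'(a_k))$ when $s\ge2$. After this replacement, (\ref{rho}) shows that the difference is asymptotic to $-2\beta/b_s$. Finally, $\beta\sim\sigma/P$.
\end{proof}

\section{An Upper Bound for $M$}\label{bound}

\begin{prop}\label{P3}
If $n_R=2$ then $M\le4$. If $n_R=1$ then $M\le3$.
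\end{prop}
\begin{proof}
By Proposition \ref{P2} we may assume that the sequence lies on one irreducible curve $W\subset V_c$. This curve has infinitely many integer points, so it is defined over $\mathbb Q$. By Proposition \ref{sie}, the ring $\mathcal R$ of regular functions on its complex normalization is $\mathbb C[\tau]$ or $\mathbb C[\tau,\tau^{-1}]$.

We may assume that $\tau\to\infty$ along the sequence. Then $T\asymp|\tau|^e$ for some $e>0$. At $\tau=\infty$ the functions $a_j-a_k$ and $Y$ have poles of orders $ed_{jk}$ and $eM$. These functions are defined over $\mathbb Q$, so they have the same orders at the conjugate point at infinity, if there is one.

Use the derivation $\partial=\tau\,d/d\tau$, which preserves $\mathcal R$. The functions $\omega_k$ have sum zero and are regular at the points at infinity. By (\ref{limit}),
\begin{equation}\label{omega}
\omega_k\longrightarrow e\sum_{j\ne k}(c_j-c_k)d_{jk}=e(M+d_{1k})\qquad(k\ge2).
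\end{equation}
For $\phi\in\mathcal R[z]$ put
$$S(\phi)=\sum_k\phi(a_k)\omega_k=\sum_{j<k}(c_j-c_k)(\dot a_k-\dot a_j)\frac{\phi(a_k)-\phi(a_j)}{a_k-a_j}.$$
The second expression shows that $S(\phi)\in\mathcal R$. If $\deg\phi<n$, let $\ell(\phi)$ be the coefficient of $z^{n-1}$ in $\phi$, and put
$$\bar\phi=\frac1n\sum_k\phi(a_k),\qquad Q(\phi)=\sum_ka_k\bigl(\phi(a_k)-\bar\phi\bigr)+n\sigma\ell(\phi).$$
Multiply (\ref{key}) by $\phi(a_k)-\bar\phi$ and sum over $k$. The terms in $\dot X$ cancel, and $\sum_k(\phi(a_k)-\bar\phi)/g'(a_k)=\ell(\phi)$. We obtain
$$XS(\phi)+\dot YQ(\phi)=Y\Bigl(S\bigl(z(\phi-\bar\phi)\bigr)-\sum_k\dot a_k\bigl(\phi(a_k)-\bar\phi\bigr)\Bigr)\in Y\mathcal R .$$
Now $X$ is invertible modulo $Y$, because $F(X,Y)=\pm1$. Eliminating $\dot Y$ between two such relations, we find that for every $\psi\in\mathcal R[z]$ of degree less than $n$,
\begin{equation}\label{div}
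Y\ \text{ divides }\ \Delta=S(z)Q(\psi)-S(\psi)Q(z)\ \text{ in }\mathcal R .
\end{equation}
So if $\Delta\ne0$ has poles of order at most $eK$ at the points at infinity, then $M\le K$.

Suppose that $n_R=2$, and take $\psi=z^2$. By Lemma \ref{shape} and (\ref{omega}),
$$S(z)=O(T),\quad Q(z)\sim2T^2,\quad S(\psi)\sim2e(M+1)T^2,\quad Q(\psi)=o(T^3).$$
Hence $\Delta\ne0$. The definitions of $S$ and $Q$ allow $K=4$ at each point at infinity.

Suppose that $n_R=1$, and let $a_n$ be the parameter of the top level. Take $\psi=z^2(z-a_n)$. Put $D=D_{R-1}$ and $B=\sum_{k<n}a_k^2$, so that $B\asymp T^{2D}$. Then
\begin{align*}
S(z)&\sim e(M+1)a_n, & Q(z)&\sim(1-1/n)a_n^2,\\
S(\psi)&\sim-e(M+D)a_nB, & Q(\psi)&\sim a_n^2B/n .
\end{align*}
So $\Delta/(a_n^3B)$ has a positive limit, and we may take $K=3+2D$. Since $D<1$, this gives $M\le4$. If $M=4$, then $D\le3/7$ by (\ref{second}), which contradicts $M\le3+2D$.
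\end{proof}

\section{Proof of the Main Theorem}\label{cases}

If $R\ge3$, equation (\ref{lev}) with $s=1$ gives $M>n_R(\mu_R-\mu_1)\ge n_R(R-1)$. By Proposition \ref{P3} this forces $R=3$, $n_3=1$, $M=3$ and $\delta_1=\delta_2=1$. Using (\ref{lev}), (\ref{rec}) and (\ref{second}), we are left with these possibilities.

\medskip
\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}l@{\qquad}l}
\hline
$(n_1,\dots,n_R)$ & $n$ & $D_1$ & $D_2$\\
\hline
$(2,1)$ & $4$ & $\le1/3$ & $1$\\
$(1,2)$ & $4$ & $\le1/3$ & $1$\\
$(2,2)$ & $5$ & $\le2/7$ & $1$\\
$(1,1,1)$ & $4$ & $1/12$ & $1/3$\\
$(2,1,1)$ & $5$ & $1/14$ & $2/7$\\
$(1,2,1)$ & $5$ & $1/21$ & $2/7$\\
$(2,2,1)$ & $6$ & $1/22$ & $1/4$\\
\hline
\end{tabular}
\end{center}
\medskip

In every row $D_1\le D_2/3$. We number the parameters in increasing order of level, and discard finitely many terms of the sequence when necessary.

\subsection*{Case 1: $n_2=2$}
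Let $\Sigma$ be the sum of the parameters of level $1$. Multiply $\Phi_2$ by $b_2$ and expand. Level $3$, if present, contributes $O(b_2^2/T)=o(1)$, and $T^{3D_1}/b_2^2=o(1)$. So Lemma \ref{pair} gives
$$M_2\xi_2+\delta_1\Sigma=O(|\xi_2|^3/b_2^2)+o(1).$$
As $\xi_2=o(b_2)$, this first shows that $\xi_2=O(T^{D_1})$, and then that the right side is $o(1)$. The left side lies in $\frac12\mathbb Z$, so
\begin{equation}\label{centre}
M_2\xi_2+\delta_1\Sigma=0 .
\end{equation}

Suppose that $n_1=2$, so that $\Sigma=2\xi_1$. The two terms of $\Phi_1$ coming from level $2$ have sum $O(b_1|\xi_2-\xi_1|/b_2^2)$. By Lemma \ref{pair} and (\ref{centre}),
$$|\xi_1|\ll|\xi_1|\,b_1^2/b_2^2+o(1).$$
Hence $\xi_1=\xi_2=0$, and the first sum in $\Phi_2$ vanishes by symmetry. Thus $\Phi_2=0$ for $(2,2)$, and $|\Phi_2|\sim b_2/T$ for $(2,2,1)$. Both contradict $\Phi_2\sim-\sigma/(Pb_2)$.

Suppose that $n_1=1$. By (\ref{centre}) the linear terms in the first sum of $\Phi_2$ cancel, and that sum is asymptotic to
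$$\gamma\left(\frac{a_2}{b_2}\right)^3,\qquad\gamma=\frac{\delta_1(M_2+\delta_1)(M_2+2\delta_1)}{3M_2^2}.$$
For $(1,2,1)$ we have $M_2=7$ and $\gamma=24/49$. The two sums in $\Phi_2$ then have absolute values asymptotic to $\frac{24}{49}T^{-5/7}$ and $T^{-5/7}$. This is impossible, since $\Phi_2=O(1/T)$.

For $(1,2)$ we have $P\sim a_2b_2^2$, so Lemma \ref{pair} gives $\gamma a_2^4\to-\sigma$. Hence $\sigma=-1$ and $D_1=0$. Then $a_2=\pm1$ by Lemma \ref{shape}, and $M_2=2\delta_1$ by (\ref{second}). It follows that $\gamma=\delta_1=1$. After a reflection we have $a_2=1$, and (\ref{centre}) shows that the parameters are $0,1,t,-t-1$. The exponents are now known, and
$$u=\pm\frac{\alpha^4}{\alpha-1}=\pm\bigl(1+(t^2+t+1)\alpha\bigr).$$
This is the second solution in Theorem \ref{main}, contrary to our assumption.

\subsection*{Case 2: $n_1=2$ and $n_2=1$}
Level $2$ consists of $a_4$. If $D_1>0$, then $1/(Pb_1)=o(b_1/a_4)$, and Lemma \ref{pair} gives
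$$M_1\xi_1\sim\delta_1b_1^2/a_4 .$$
The right side is non-zero and tends to zero. This is impossible, since $2\xi_1\in\mathbb Z$.

So $D_1=0$, and the parameters are $0,1,-1,t$. By (\ref{second}) and (\ref{rec}) we have $M=\delta_1$ and $\rho_1(z)=|z|^{4\delta_1}|z-t|^{\delta_1}$. With errors $O(t^{-2})$, Lemmas \ref{roots} and \ref{sol} give
$$\alpha_2=1-\frac{\sigma}{2t},\qquad\alpha_3=-1-\frac{\sigma}{2t},\qquad\beta=\frac{\sigma}{t}.$$
Divide equation (\ref{rho}) for $k=2$ by that for $k=3$, and compare the terms of order $1/t$. The result is $\delta_1(2\sigma+1)=\sigma$. Hence $\sigma=-1$, $\delta_1=1$, and
$$u=\pm\frac{\alpha^4}{\alpha^2-1}=\pm(1+t\alpha).$$
This is the first solution in Theorem \ref{main}, again contrary to our assumption.

\subsection*{Case 3: $n_1=n_2=1$}
Here $n=4$, $|a_3|\sim a_2^4$ and $|a_4|\sim a_2^{12}$. Up to a common shift, $m=(6,-2,-1,0)$. By (\ref{rho}), the three numbers
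$$a_2^8\,|a_3-a_2|\,a_4^2,\qquad\frac{|a_3|^7|a_4|}{|a_3-a_2|},\qquad|a_4|^3$$
are all equal to $y(1+O(a_2^{-8}))$. Eliminating $a_4$ and $y$ gives
$$\pm a_2^4=a_3\left(1-\frac{a_2}{a_3}\right)^{-3/4}+O(a_2^{-4})=a_3+\frac34a_2+\frac{21}{32}\,\frac{a_2^2}{a_3}+O(a_2^{-4}).$$
So an element of $\frac14\mathbb Z$ has absolute value $\asymp a_2^{-2}$. This is impossible, since $|a_2|\to\infty$. The proof of Theorem \ref{main} is complete.

\section{Proof of Theorem \ref{count}}

The equations with bounded $A$ contribute $O(1)$ classes. Any other class to be counted has a normalized solution, and so gives an integer point of some $V_c$ with coordinates at most $H$ in absolute value. By Lemma \ref{baker} there are $(\log H)^{O(1)}$ possibilities for $c$. By B\'ezout's inequality and Proposition \ref{P2}, our points lie on $(\log H)^{O(1)}$ points and irreducible curves $W$, each of degree $(\log H)^{O(1)}$. It is enough to show that each $W$ carries $O(H^{\varepsilon})$ of them, for every $\varepsilon>0$.

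If $W$ is not defined over $\mathbb Q$, its rational points lie on a distinct conjugate curve, so there are at most $(\deg W)^2$ of them. Fix $d>1/\varepsilon$. If $W$ is defined over $\mathbb Q$ and $\deg W\ge d$, Proposition \ref{bp} gives the required bound.

Suppose that $\deg W<d$. From now on ``bounded'' means bounded in terms of $n$ and $d$. Let $\mathbb L$ be the splitting field of $f$ over $\mathbb C(W)$. The degrees of the functions $a_j$ and $\alpha_k$ are bounded. So is the genus $\mathfrak g$ of $\mathbb L$, by the Riemann--Hurwitz formula.

The functions $u_k=X-Y\alpha_k$ are integral over $\mathbb C[W]$ and have product $\pm1$. Their zeros and poles therefore lie among the boundedly many places at infinity. Every non-constant $w\in\mathbb L$ satisfies Mason's inequality \cite{Mas},
$$\deg w\le2\mathfrak g-2+\#w^{-1}\{0,1,\infty\}.$$
Apply it to (\ref{siegel}), for every triple of indices. This shows that the quotients $u_k/u_l$ have bounded degree, and hence so do the $u_k$.

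Consider the homomorphism
$$\mathbb Z^n/\mathbb Z(1,\dots,1)\longrightarrow\operatorname{Div}(\mathbb L)^n,\qquad
v\longmapsto\Bigl(\operatorname{div}\prod_j(\alpha_k-a_j)^{v_j}\Bigr)_{k}.$$
It is given by an integer matrix of bounded size with bounded entries, and the image of $c$ is bounded. If it is injective, then $c$ is bounded. By (\ref{size}) and Theorem \ref{main}, only boundedly many of our points arise in this way.

Otherwise its kernel contains a bounded vector $v$ whose entries are not all equal. Apply Lemma \ref{jac} with $v$ in place of $c$, and with $(X,Y)=(1,0)$. It shows that for every $k$ the function
$$\prod_{j\ne k}(a_k-a_j)^{v_j-v_k}$$
is constant on $W$. Let $I$ be the set of indices at which $v$ is least. For $k\in I$, evaluation at one of our points shows that this constant is a non-zero integer of size $H^{O(1)}$. At every integer point of $W$ it is divisible by $a_k-a_j$ for each $j\notin I$. By the divisor bound there are $O(H^{\varepsilon})$ possibilities for all these differences together. Since $a_1=0$, they determine the point. This proves Theorem \ref{count}.

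\end{document}
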